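\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\MSO}{\ensuremath{\mathrm{MSO}^{\sim}}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ite}[3]{\text{if }#1\text{ then }#2\text{ else }#3}
\newcommand{\win}{\vartriangleleft}
\newcommand{\nwin}{\ntriangleleft}
\newcommand{\Pin}{P_{\mathrm{in}}}
\newcommand{\Pout}{P_{\mathrm{out}}}
\newcommand{\Qin}{Q_{\mathrm{in}}}
\newcommand{\Qout}{Q_{\mathrm{out}}}

\title{Logics with recursively guarded data tests}
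\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Colcombet, Ley and Puppis asked for a logic that defines exactly the data
languages of unambiguous finite memory automata. We give one: monadic
second-order logic in which the guards of data tests may be defined by
recursion. The proof rests on a determinization theorem. The accepting run of
an unambiguous automaton, including all its guessed values, can be computed by
a deterministic one-tape machine that visits each position a bounded number of
times. Such machines also separate any two disjoint nondeterministic automata.
It follows that the logic, the unambiguous automata and deterministic one-tape
linear time define the same class. On data trees the characterization fails,
even for a language that is unambiguous together with its complement.
\end{abstract}

\section{Introduction}

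In a data word, each position carries a letter from a finite alphabet and a
value from an infinite set. A data language may depend on the letters and on
which values are equal. Here are four examples:
\begin{itemize}
\item[$L_1$:] \emph{the first value occurs again};
\item[$L_2$:] \emph{the last value has occurred before};
\item[$L_3$:] \emph{the word is a sequence of blocks $d\,u\,d$, where the value
$d$ does not occur in $u$};
\item[$L_4$:] \emph{some value occurs twice}.
\end{itemize}
The standard acceptors are finite memory automata (FMA), also called register
automata \cite{KF94}. We allow them to guess values \cite{KZ10}. Deterministic
FMA recognize $L_1$ and $L_3$, but not $L_2$, the reverse of $L_1$.
Nondeterministic FMA recognize all four languages, but not the complement of
$L_4$. Unambiguous FMA lie in between. They recognize $L_1$, $L_2$ and $L_3$,
they are closed under reversal, and their equivalence problem is decidable
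\cite{BFKM24}.

Colcombet, Ley and Puppis \cite{CLP15} obtained a B\"uchi theorem for a smaller
class, that of orbit-finite data monoids. Their logic allows a test $y\sim z$
of data equality only under a guard that links $y$ and $z$ bijectively. They
also considered semi-rigid guards, which determine both $y$ and $z$ from a
third position. The resulting logic is contained in unambiguous FMA, but cannot
define $L_3$. They proposed unambiguous FMA as a candidate for a larger robust
class, and left the following question open.
\begin{quote}\em
Is there a natural logic, closed under negation, that defines exactly the
languages of unambiguous FMA?
\end{quote}
We show that it suffices to add recursion to semi-rigid guards. In
\emph{recursively guarded \MSO}, the positions compared by one test may depend
on the outcomes of other tests, through a system of recursive equations. The
syntax is context-free and has no semantic side conditions.

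A system of equations is evaluated without any guessing. Capturing unambiguous
FMA in this logic therefore requires a positive answer to a second question.
\begin{quote}\em
Can the guesses of an unambiguous FMA be computed deterministically, while
moving only boundedly many values past each position?
\end{quote}
We prove that they can. This says more than closure under complement: over data
trees, we exhibit a language that is unambiguous together with its complement,
and yet is not definable in the logic.

\paragraph{Related work.}
Orbit-finite monoids have a machine characterization by single-use automata
\cite{BS20}. Nondeterministic FMA are captured by the Scoped MSO of
Pi\'orkowski \cite{Pio26}, which necessarily restricts negation. The closest
result to ours is due to Klin, Lasota and Toru\'nczyk \cite{KLT21}: if a
language and its complement are recognized by FMA \emph{without} guessing, then
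the language is recognized by a deterministic FMA. With guessing this is false,
as $L_2$ shows.

Colcombet \cite{Col15} stated that unambiguous FMA are closed under complement
and separate disjoint FMA. These statements have since been treated as
conjectures \cite{MQ19,Pio26}, and both follow from our results. Yaghoubi,
Boja\'nczyk, Lopez and Stefa\'nski \cite{YBLS26} conjecture a characterization
of unambiguous FMA by two-party protocols. We do not settle that conjecture, and
we return to it in Section~\ref{sec:conclusion}.

Several of our tools have classical origins. The recursion schemes are
data-valued relatives of attribute grammars \cite{Knu68,BE00} and of Boolean
monadic recursive schemes \cite{BCJO20}. Bounded-visit machines go back to
Hennie \cite{Hen65}. Deriving a separator from an invariant of a product system
is an idea of \cite{CLM18}, and the back-and-forth refinement of approximations
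resembles IC3 \cite{Bra11}. We also use sunflowers \cite{ER60}, the absence of
Shelah's order property \cite{She90}, and a largeness condition in the style of
Paris and Harrington \cite{PH77}. The counterexample on trees starts from the
familiar partition of the three-dimensional cube into subcubes that comes from
no decision tree; see \cite{KRS15} for separations of this kind.

\paragraph{Contributions and structure of the paper.}
\begin{enumerate}
\item We show that recursively guarded \MSO{} defines exactly the languages,
and the unary queries, of unambiguous FMA.
\item We show that a deterministic one-tape machine can compute the accepting
run of an unambiguous FMA in linear time, and can separate any two disjoint FMA
in linear time.
\item We show that the logical characterization fails on data trees.
\end{enumerate}
Section~\ref{sec:background} introduces automata and machines.
Section~\ref{sec:logic} defines the logic and states the main theorem.
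Sections~\ref{sec:toautomata} and~\ref{sec:tologic} give the two translations.
Section~\ref{sec:trees} treats trees, and Section~\ref{sec:conclusion} lists
open problems.

\section{Nominal sets, automata and machines}\label{sec:background}

Let $D$ be a countably infinite set of data values and $A$ a finite alphabet.
Data words are words over $\Sigma=D\times A$.

\subsection{Nominal sets and sunflowers}

A \emph{renaming} is a permutation of $D$ that moves finitely many values. A
set $S\subseteq D$ \emph{supports} an object if every renaming that fixes $S$
pointwise fixes the object. An object with empty support is \emph{equivariant}.
A set on which renamings act is \emph{orbit-finite} if it has finitely many
orbits and each element $p$ has a finite support. There is then a least such
support, written $\supp(p)$.

A \emph{straight} set is a finite disjoint union of sets $D^{(j)}$, where
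$D^{(j)}$ consists of the $j$-tuples of distinct values. Its elements are thus
tuples with a label from a finite set. We use the following standard facts
\cite{BKL14}.
\begin{itemize}
\item Straight sets and orbit-finite sets are closed under products.
\item Each orbit of an orbit-finite set is an equivariant image of some
$D^{(j)}$, in such a way that every preimage of $p$ enumerates $\supp(p)$. We
call these preimages the \emph{codes} of $p$.
\item A finite set of values supports only finitely many elements and subsets
of an orbit-finite set $P$. Hence, for each $K$, the subsets of $P$ supported
by at most $K$ values form an orbit-finite set.
\end{itemize}

Consider tuples of values of bounded length, with labels from a finite set. A
sequence of such tuples is a \emph{sunflower} if its members have the same
label, the same length and the same equalities between entries, and every value
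that occurs in two members occurs in all of them, at the same places. The
unshared values of a member form its \emph{petal}. Members may be identical, in
which case the petals are empty. A set of $k$ values meets at most $k$ petals,
and any two members are exchanged by a renaming that moves only their petals.

\begin{lemma}[\cite{ER60}]\label{lem:sunflower}
Every infinite sequence of tuples has an infinite subsequence that is a
sunflower. For every $r$, every sufficiently long finite sequence has a
subsequence of length $r$ that is a sunflower. The required length is
computable.
\end{lemma}

\subsection{Automata and machines}

\begin{definition}
An \emph{FMA} $\cA=(Q,I,F,T)$ consists of an orbit-finite set $Q$ of states,
equivariant sets $I,F\subseteq Q$ of initial and final states, and an
equivariant transition relation $T\subseteq Q\times\Sigma\times Q$. It is
\emph{unambiguous} if no word has two accepting runs.
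\end{definition}

When a word $w=w_1\ldots w_n$ is understood, we write
$T_i=\{(q,q'):(q,w_i,q')\in T\}$. For a relation $E$, we write $E(X)$ and
$E^{-1}(X)$ for images and preimages.

\begin{definition}
A \emph{one-tape machine} has straight sets of states and of tape symbols, the
latter containing $\Sigma$, and an initial state with no data values. Its
transition function is equivariant. It receives the state, the scanned symbol,
and two bits telling whether the head is on the first or the last cell. It
returns a new state, a new symbol, and one of the actions \emph{left},
\emph{right}, \emph{accept}, \emph{reject}.

The tape consists of the input cells only. The head starts on the first cell,
never leaves the tape, and halts on the first cell. The answer on the empty
word is given separately.
\end{definition}

These machines are deterministic. By equivariance, they can only compare and
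copy values. A machine is \emph{bounded-crossing} if the number of times that
its head crosses a boundary between two cells is bounded by a constant.
Hennie's argument \cite{Hen65} applies to them.

\begin{lemma}\label{lem:hennie}
A one-tape machine runs in linear time if and only if it is bounded-crossing.
\end{lemma}

\begin{proof}
One direction is clear. Suppose that the machine halts within $cn$ steps on
inputs of length $n$. The crossing sequence of a boundary lists the states in
which the head crosses it. Let $e$ be the number of orbits of sequences of at
most $2c$ states.

Take a shortest input in which some boundary $b$ is crossed at least $t$ times,
and let $n$ be its length. Two boundaries on the same side of $b$ cannot have
crossing sequences in the same orbit. Otherwise we could delete the factor
between them and rename the outer part so that the two sequences match. This
would give a shorter input with the same crossing sequence at $b$. So all but
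$2e+1$ of the $n-1$ boundaries are crossed more than $2c$ times. Hence
$2c(n-2e-2)\le cn$, and $t\le cn\le c(4e+4)$.
\end{proof}

\section{Recursively guarded \MSO}\label{sec:logic}

We use two kinds of symbols. A \emph{guard} $\mathsf f$ denotes a partial
function from positions to positions. A \emph{flag} $\mathsf b$ denotes a
partial function from positions to truth values.

\begin{definition}
Formulas $\varphi$, terms $t$ and conditions $\gamma$ of \emph{recursively
guarded \MSO} are generated by
\begin{align*}
\varphi &::= \exists y\,\varphi \mid \exists Y\varphi \mid a(y)\mid y<z\mid
 y\in Y\mid\neg\varphi\mid\varphi\wedge\varphi\mid \mathsf b_S(y),\\
t &::= x\mid \mathsf f(x+\delta)\mid \ite{\gamma}{t}{t},\\
\gamma &::= \varphi(x)\mid \mathsf b(x+\delta)\mid t\sim t\mid
 \ite{\gamma}{\gamma}{\gamma}.
\end{align*}
Here $a\in A$, $\delta\in\{-1,0,1\}$, and $\varphi(x)$ has no free variable
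other than $x$. The subscript $S$ is a \emph{scheme}: a finite set of equations
$\mathsf f(x)=t$ and $\mathsf b(x)=\gamma$, one for each symbol that it uses.
Symbols are local to their scheme. In particular, a formula $\varphi(x)$ inside
$S$ refers only to its own, more deeply nested, schemes.
\end{definition}

A scheme denotes its least solution. To be precise, fix a word, and call
\emph{item} a pair of a position and a subexpression of the scheme. All items
start undefined, and the following rules are applied until nothing changes.
\begin{itemize}
\item The item $x$ gets the current position, and $\varphi(x)$ gets its truth
value there.
\item The items $\mathsf f(x+\delta)$ and $\mathsf b(x+\delta)$ copy the value
of the right-hand side of their equation at position $x+\delta$, once that item
exists and is defined.
\item Once $t$ and $t'$ are defined, $t\sim t'$ tells whether these two
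positions carry the same data value.
\item A conditional copies the value of the selected branch, once its condition
and that branch are defined.
\end{itemize}
The atom $\mathsf b_S(y)$ holds if $\mathsf b$ is defined and true at $y$. Since
guards are functions, $\mathsf f(x)\sim\mathsf g(x)$ is a semi-rigidly guarded
test in the sense of \cite{CLP15}. The new feature is that the equations for
$\mathsf f$ and $\mathsf g$ may use this very test at other positions.

\begin{example}
Consider the scheme
\begin{align*}
\mathsf b(x)&=\ite{\mathsf{first}(x)}{\mathsf{true}}{\mathsf e(x-1)},\\
\mathsf f(x)&=\ite{\mathsf b(x)}{x}{\mathsf f(x-1)},\\
\mathsf e(x)&=\ite{\mathsf b(x)}{\mathsf{false}}{\mathsf f(x)\sim x}.
\end{align*}
The flags $\mathsf b$ and $\mathsf e$ mark the beginnings and ends of blocks,
and $\mathsf f$ points to the beginning of the current block. A nonempty word is
in $L_3$ exactly when $\mathsf e$ holds at its last position.
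\end{example}

\begin{theorem}\label{thm:main}
For a data language $L$, the following are effectively equivalent:
\begin{enumerate}
\item $L$ is definable in recursively guarded \MSO;
\item $L$ is recognized by an unambiguous FMA;
\item $L$ is recognized by a deterministic one-tape machine in linear time;
\item $L$ and its complement are both recognized by FMA.
\end{enumerate}
\end{theorem}

For effectiveness, a machine is given together with its time bound.

\section{From recursively guarded \MSO{} to unambiguous automata}
\label{sec:toautomata}

A \emph{query} assigns to each word a set of its positions, invariantly under
renamings. Its \emph{graph} is the language over $\Sigma\times\{0,1\}$ of the
words in which exactly these positions are marked.

\begin{theorem}\label{thm:toautomata}
The language of a sentence, and the graph of the query defined by a formula
$\varphi(x)$, are effectively recognized by unambiguous FMA.
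\end{theorem}

\begin{proof}
Consider the items of all schemes that occur in the formula. An
\emph{assignment} gives each condition item a value in
$\{\mathsf{true},\mathsf{false},\bot\}$ and each term item a value in
$D\cup\{\bot\}$, where $\bot$ means undefined.

An assignment is \emph{consistent} if each item has the value prescribed by its
rule, and has value $\bot$ when the rule does not apply. Here $x$ stands for
the data value at the current position, $\sim$ is equality, and the atoms
$\mathsf b_S$ inside an item $\varphi(x)$ are read from the assignment. An item
with a value other than $\bot$ \emph{uses} the items consulted by its rule. For
a conditional these are the condition and the selected branch, and the items
$x$ and $\varphi(x)$ use nothing. The assignment is \emph{acyclic} if the use
relation has no cycle.

The least solutions, with positions replaced by their data values, form a
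consistent acyclic assignment. It is the only one, as we see by treating the
schemes from the innermost outwards. In a consistent assignment, every item
defined in the least solution has its correct value, by induction on the number
of rule applications. If the assignment is also acyclic, then every item with a
value other than $\bot$ is defined in the least solution, by induction along the
use relation.

The automaton guesses this assignment, and keeps the values of the items of the
current position in its state. Except for the items $\varphi(x)$, consistency
concerns at most two consecutive positions, so the transitions can check it.

The remaining conditions depend only on the letters and on the finite part of
the assignment, that is, on the truth values and on which items are defined.
They are the correctness of the items $\varphi(x)$, acyclicity, and the truth of
the sentence or the correctness of the marks. All are definable in ordinary
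MSO, so a deterministic finite automaton checks them \cite{Buc60}. Since the
assignment is unique, the resulting FMA is unambiguous.
\end{proof}

As emptiness of FMA is decidable \cite{BKL14}, so is satisfiability of the
logic.

\section{From unambiguous automata to recursively guarded \MSO}
\label{sec:tologic}

The converse translation goes through machines. Its core is the following
theorem.

\begin{theorem}[Determinization]\label{thm:det}
\leavevmode
\begin{enumerate}
\item Given FMA $\cA$ and $\cB$ with disjoint languages, one can construct a
bounded-crossing machine that accepts every word of $L(\cA)$ and no word of
$L(\cB)$.
\item Given an unambiguous FMA $\cA$, one can construct a bounded-crossing
machine that recognizes $L(\cA)$. If the input has the accepting run
$q_0\ldots q_n$, then the machine writes a code of $q_i$ in the $i$-th cell, for
$1\le i\le n$.
\end{enumerate}
\end{theorem}

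We first outline the proof of the first part. At each boundary, the machine
keeps two sets. A set $X$ contains all states of $\cA$ reachable from the left.
A set $Y$ contains all states of $\cB$ from which the rest of the word is
accepted. The head shrinks $X$ when it crosses the boundary to the right, and
shrinks $Y$ when it crosses to the left.

The direction is chosen by a relation $X\win Y$. Roughly, it says that a large
majority of some states of $Y$ is compatible with each state of $X$. We need
both this relation and its negation to have witnesses of bounded size. An
approximation would not do, because its errors would add up along the word.

Section~\ref{sec:voting} constructs $\win$, and Section~\ref{sec:token} shows
that following it takes boundedly many crossings. Section~\ref{sec:invariants}
supplies a second automaton to play against an unambiguous one. The last two
subsections build the machines and translate them into schemes.

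\subsection{Voting trees}\label{sec:voting}

Fix orbit-finite sets $P$ and $Q$ and an equivariant relation
$R\subseteq P\times Q$. We call the elements of $P$ \emph{rows} and those of $Q$
\emph{columns}. Let $k\ge1$ bound the size of their least supports, and let $c$
be the number of orbits of $Q$. Put
\[
\varepsilon(r)=\frac{1}{2c\,(2k^2r)^k},\qquad s_0=2k+1,\qquad
s_{t}=\frac{2k}{\varepsilon(ks_{t-1}+1)}\quad(t\ge1).
\]
The numbers $s_t$ are integers, and $s_t\ge 2s_{t-1}$.

\begin{definition}
A \emph{voting tree} is a finite tree whose leaves are labelled by columns, and
in which each inner node at depth $t$ has exactly $s_t$ children. A set of
leaves \emph{carries} a leaf if it contains it. It carries an inner node if it
carries all but at most $k$ of its children. A row $p$ carries a node if the set
of leaves with a label $q$ such that $p\,R\,q$ carries it.

For $X\subseteq P$ and $Y\subseteq Q$, we write $X\win Y$ if there is a voting
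tree with labels in $Y$ whose root is carried by every row of $X$. Such a tree
is a \emph{witness}.
\end{definition}

The relation $\win$ is invariant under renamings, and has the following
properties.
\begin{itemize}
\item[(P1)] If $X'\subseteq X\win Y\subseteq Y'$, then $X'\win Y'$.
\item[(P2)] If some column of $Y$ is related to all rows of $X$, then $X\win Y$.
If $X\win Y$, then each row of $X$ is related to some column of $Y$.
\item[(P3)] Let $E\subseteq P^2$ and $E'\subseteq Q^2$ \emph{preserve} $R$,
meaning that $p\,R\,q$, $(p,p')\in E$ and $(q,q')\in E'$ imply $p'\,R\,q'$. Then
$X\win E'^{-1}(Y)$ implies $E(X)\win Y$.
\item[(P4)] Two disjoint sets of leaves cannot both carry the root.
\end{itemize}
For (P3), replace each label by one of its $E'$-successors in $Y$. For (P4),
note that $s_t>2k$, so two sets that carry an inner node carry a common child.

\begin{proposition}\label{prop:finite}
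There is a computable $N$ such that, for all $X\subseteq P$ and $Y\subseteq Q$:
\begin{enumerate}
\item if $X\win Y$, then there is a witness with at most $N$ leaves;
\item if $X\nwin Y$, then $X_0\nwin Y$ for some $X_0\subseteq X$ with at most
$N$ elements.
\end{enumerate}
\end{proposition}

Replacing columns by their codes changes neither statement. So, until the end of
this proof, columns are tuples of at most $k$ distinct values, with one of $c$
labels.

A \emph{pattern} is a column in which some entries have been replaced by stars.
Its \emph{instances} are the columns obtained by filling the stars with values,
which we call the \emph{fresh values} of the instance. For a pattern $u$, write
$p\,R\,u$ if $p$ is related to an instance whose fresh values avoid $\supp(p)$.
By equivariance, the choice of that instance is irrelevant.

A pattern is \emph{$r$-rich} if it has $r$ instances in $Y$ with pairwise
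disjoint sets of fresh values. For a pattern without stars, this just means that
it belongs to $Y$. If $p\,R\,u$, then $p$ is related to all but at most $k$ of
these $r$ instances.

\begin{lemma}\label{lem:spread}
Let $\mu$ be a probability distribution on a finite subset of $Y$, and let
$r\ge1$. There is an $r$-rich pattern $u$ such that $p\,R\,u$ holds for every
row $p$ with $\mu\{q:(p,q)\notin R\}\le\varepsilon(r)$.
\end{lemma}

\begin{proof}
Let $\eta=1/(2k^2r)$. Call a pattern with $j$ data entries \emph{heavy} if its
instances have total mass at least $\eta^j/c$. Some pattern with $j=0$ is heavy.
Choose a heavy pattern $u$ with $j$ maximal, and let $M$ be its mass.

By maximality, the instances with a given value at a given star have mass less
than $\eta M$. So, for any set $S$ of at most $kr$ values, the instances whose
fresh values meet $S$ have mass less than $k\cdot kr\cdot\eta M=M/2$. We can
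therefore choose $r$ instances with disjoint fresh values, one after the other.

If $p\,R\,u$ fails, then $p$ is unrelated to all instances whose fresh values
avoid $\supp(p)$. These have mass greater than $M/2\ge\varepsilon(r)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}(1)]
We bound the depth of a witness that has the fewest inner nodes.

\emph{One pattern for each node.} Let $v$ be an inner node at depth $t\ge1$.
Walk from $v$ to a leaf, choosing children uniformly at random. If $p$ carries
$v$, then the walk meets a node not carried by $p$ with probability at most
\[
\sum_{t'\ge t}k/s_{t'}\le 2k/s_t=\varepsilon(ks_{t-1}+1).
\]
Lemma~\ref{lem:spread} thus gives a $(ks_{t-1}+1)$-rich pattern that is related
to every row carrying $v$.

\emph{The bound on the depth.} We regard the places of the stars as part of the
label of a pattern. Call a sequence $u_1,\ldots,u_h$ of patterns \emph{large} if
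it contains a sunflower
\[
u_{t_0},\ldots,u_{t_k},\ldots,u_{t_{k+s}}
\qquad\text{with } t_0<\dots<t_{k+s}\text{ and } s=s_{t_k}.
\]
By Lemma~\ref{lem:sunflower}, every infinite sequence has a large prefix. Up to
renaming, there are finitely many sequences of each length. By K\"onig's lemma,
there is therefore an $h$ such that all sequences of length $h$ are large. It
can be found by exhaustive search.

\emph{Shortening a long branch.} Suppose that the witness has a branch
$v_0,\ldots,v_h$ of inner nodes, starting at the root. Let $u_t$ be the pattern
of $v_t$, and take a sunflower as above. Let $u$ be obtained from any of its
members by replacing the petal with stars. Let $G$ be the set of rows of $X$
that carry all of $v_0,\ldots,v_{t_k}$.

Each $p\in G$ is related to $u_{t_0},\ldots,u_{t_k}$. One of these $k+1$ petals
avoids $\supp(p)$, so $p\,R\,u$.

Next, $u$ is $s$-rich. Indeed, each of the last $s$ members of the sunflower is
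$(ks+1)$-rich. For each of them in turn, choose an instance in $Y$ whose fresh
values avoid the petals of these $s$ members and the fresh values chosen so far.
There are at most $ks$ values to avoid, so this is possible. As instances of
$u$, the chosen columns have disjoint sets of fresh values.

Replace the subtree at $v_{t_k}$ by a node with $s=s_{t_k}$ leaves, labelled by
these columns. Every row of $G$ carries the new node, and hence the root. For a
row of $X\setminus G$, let $v_j$ be the first node of the branch that it did not
carry. Then $1\le j\le t_k$, and the row carried $v_{j-1}$ without the help of
$v_j$. So it still carries the root.

We have obtained a witness with fewer inner nodes, a contradiction. Thus all
leaves have depth at most $h$, and there are at most $N_0=s_0\cdots s_{h-1}$ of
them.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}(2)]
View a voting tree of depth at most $h$ as one tuple of values, labelled by the
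shape of the tree and by the finite labels of its columns. Let
$r=\max(3k+2,s_h)$. Choose $M$ so that any $M$ such trees contain a sunflower of
length $r$, and put $N=M2^{MN_0}$. Assume that $X_0\win Y$ for all
$X_0\subseteq X$ of size at most $N$. We show that $X\win Y$.

We construct sets $\emptyset=X_1\subseteq\dots\subseteq X_M\subseteq X$, and a
witness $W_i$ of depth at most $h$ for each $X_i\win Y$. Two rows are
\emph{$i$-equivalent} if they are related to the same leaf labels of
$W_1,\ldots,W_i$. The set $X_{i+1}$ extends $X_i$ by one row from each
$i$-equivalence class that meets $X$. All these sets have size at most $N$, so
the witnesses exist.

Take a sunflower $W_{i_1},\ldots,W_{i_r}$, and identify the leaves of these
trees through their common shape. A member is \emph{generic} for a row $p$ if
its petal avoids $\supp(p)$. At most $k$ members are not generic for $p$. In all
generic members, $p$ is related to the same set of leaves, which we call
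$\Lambda(p)$.

We claim that $\Lambda(p)$ carries the root for every $p\in X$. Let
$i=i_{2k+1}$, and take $p'\in X_{i+1}$ that is $i$-equivalent to $p$. One of the
first $2k+1$ members is generic for both rows, so $\Lambda(p)=\Lambda(p')$. One
of the next $k+1$ members is generic for $p'$, and $p'$ carries its root. This
proves the claim.

In the common shape, now replace each leaf, say at depth $t$, by an inner node
with $s_t$ leaves. Label them by the labels of the old leaf in the first $s_t$
members of the sunflower. If the old leaf is in $\Lambda(p)$, then $p$ carries
the new node. So the new tree witnesses $X\win Y$.
\end{proof}

We return to an arbitrary orbit-finite set $Q$. Put $K=kN$, and call a set
\emph{small} if it is supported by at most $K$ values.

\begin{corollary}[Interpolation]\label{cor:interpolation}
If $X\win Y$, then $X'\win Y$ for some small $X'\supseteq X$. If $X\nwin Y$,
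then $X\nwin Y'$ for some small $Y'\supseteq Y$. If a finite set $S$ supports
$X$ and $Y$, then $X'$ or $Y'$ can be chosen to be supported by $S$ as well.
\end{corollary}

\begin{proof}
In the first case, take a witness with at most $N$ leaves, and let $X'$ be the
set of all rows that carry its root.

In the second case, take $X_0$ from Proposition~\ref{prop:finite}. Let $Y'$
consist of the columns that are related to the same rows of $X_0$ as some column
of $Y$. A witness for $X_0\win Y'$ could be relabelled into one for
$X_0\win Y$. Hence $X\nwin Y'$.

For the last statement, let $Z$ be $X'$ or $Y'$, and let $S'$ be a support of
$Z$ of size at most $K$. Put $z$ in $Z^\circ$ if $z\in\pi(Z)$, where $\pi$ is a
renaming that fixes $S\cap S'$ pointwise and moves $S'\setminus S$ outside
$\supp(z)$. This does not depend on the choice of $\pi$, and $Z^\circ$ is
supported by $S\cap S'$.

On any finite set of elements, $Z^\circ$ agrees with $\pi(Z)$ for some $\pi$
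that fixes all of $S$ pointwise. Such a $\pi$ fixes $X$ and $Y$, so $\pi(Z)$ is
again an interpolant. It follows that $Z^\circ$ contains $X$, respectively $Y$.
In the first case, $Z^\circ\win Y$ by Proposition~\ref{prop:finite}(2). In the
second, $X\nwin Z^\circ$ because witnesses are finite.
\end{proof}

\subsection{The token procedure}\label{sec:token}

We keep $P$, $Q$ and $R$ fixed. A \emph{chain} of length $n\ge1$ has a \emph{row
half} $(\Pin,E_1,\ldots,E_n,\Pout)$ and a \emph{column half}
$(\Qin,E'_1,\ldots,E'_n,\Qout)$. The sets $\Pin,\Pout\subseteq P$ and
$\Qin,\Qout\subseteq Q$ are equivariant. The relations $E_i\subseteq P^2$ and
$E'_i\subseteq Q^2$ need not be. We require that
\begin{itemize}
\item[(C1)] $\Pin\times\Qin\subseteq R$;
\item[(C2)] each pair $E_i,E'_i$ preserves $R$;
\item[(C3)] $\Pout\times\Qout$ is disjoint from $R$.
\end{itemize}
A \emph{refutation} of the row half is a sequence of sets $Z_0,\ldots,Z_n$ with
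\[
\Pin\subseteq Z_0,\qquad E_i(Z_{i-1})\subseteq Z_i,\qquad
Z_n\cap\Pout=\emptyset.
\]
It has \emph{width} $m$ if each $Z_i$ is supported by at most $m$ values.
Refutations of the column half are defined in the same way.

The procedure has variables $X_i$ and $Y_i$ for $0\le i<n$, initially equal to
$P$ and $Q$. It also uses the set $Y_n=\Qout$. A token moves on the nodes
$0,\ldots,n$, starting at $n$. At node $i$, let $\hat X=E_i(X_{i-1})$, or
$\hat X=\Pin$ if $i=0$.
\begin{itemize}
\item Suppose that $\hat X\win Y_i$. If $i=n$, the token \emph{exits right}.
Otherwise, choose a small $X'\supseteq\hat X$ with $X'\win Y_i$. Replace $X_i$
by $X_i\cap X'$, and move to $i+1$.
\item Suppose that $\hat X\nwin Y_i$. If $i=0$, the token \emph{exits left}.
Otherwise, (P3) gives $X_{i-1}\nwin E_i'^{-1}(Y_i)$. Choose a small
$Y'\supseteq E_i'^{-1}(Y_i)$ with $X_{i-1}\nwin Y'$. Replace $Y_{i-1}$ by
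$Y_{i-1}\cap Y'$, and move to $i-1$.
\end{itemize}
The sets $X'$ and $Y'$ exist by Corollary~\ref{cor:interpolation}. We call them
\emph{messages}.

\begin{lemma}\label{lem:crossing}
There is a computable $\ell$, independent of the chain, such that the token
moves at most $\ell$ times between any two adjacent nodes.
\end{lemma}

\begin{proof}
The moves between $i$ and $i+1$ alternate in direction. Let their messages be
$Y^1,X^1,Y^2,X^2,\ldots$, and let $s<t$.

When $X^t$ was chosen, we had $X^t\win Y_i\subseteq Y^s$. When $Y^t$ was chosen,
we had $X_i\subseteq X^s$ and $X_i\nwin Y^t$. By (P1),
\[
X^t\win Y^s\qquad\text{and}\qquad X^s\nwin Y^t.
\]
So no renaming exchanges the pairs $(X^s,Y^s)$ and $(X^t,Y^t)$. These pairs
range over a fixed orbit-finite set. By Lemma~\ref{lem:sunflower}, applied to
their codes, any sufficiently long sequence has two members that are exchanged
by a renaming.
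\end{proof}

\begin{proposition}\label{prop:token}
The token exits. If it exits right, then the row half has a refutation of width
$\ell K$. If it exits left, then the column half has one.
\end{proposition}

\begin{proof}
Termination and the bound on the supports follow from
Lemma~\ref{lem:crossing}. Each move preserves the inclusions
\[
\Pin\subseteq X_0,\qquad E_i(X_{i-1})\subseteq X_i\quad(0<i<n),\qquad
E_i'^{-1}(Y_i)\subseteq Y_{i-1}\quad(0<i\le n).
\]
On a right exit, $E_n(X_{n-1})$ is disjoint from $\Pout$, by (P2) and (C3). So
$X_0,\ldots,X_{n-1},P\setminus\Pout$ refutes the row half. On a left exit,
$Y_0$ is disjoint from $\Qin$, by (P2) and (C1). So the complements of
$Y_0,\ldots,Y_n$ refute the column half.
\end{proof}

\subsection{Invariants of unambiguous automata}\label{sec:invariants}

Let $\cA=(Q,I,F,T)$ be unambiguous, and let $k$ bound the size of the least
supports of its states. Let $w$ be a word of length $n\ge1$.

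A \emph{candidate} is a sequence $(e_1,\ldots,e_n)$ with $e_i\in T_i$, such that
$e_1$ starts in $I$ and $e_n$ ends in $F$. Consecutive transitions need not
match. Let $C=(C_0,\ldots,C_n)$ be a sequence of finite sets of values. A
candidate is \emph{$C$-connected} if, for $0<i<n$, some renaming that fixes
$C_i$ pointwise maps the target of $e_i$ to the source of $e_{i+1}$. An
accepting run is $C$-connected for every $C$.

\begin{lemma}\label{lem:isolate}
There is a computable $m$, depending only on $\cA$, with the following property.
For every nonempty word there is a sequence $C$ with $|C_i|\le m$ such that
every $C$-connected candidate is an accepting run whose $i$-th state is
supported by $C_i$, for all $i$.
\end{lemma}

\begin{proof}
On $Q\times\{<,=,>\}$, relate $(p,\sigma)$ to $(q,\tau)$ if some word has two
runs from initial states, one to $p$ and one to $q$, which are distinct in case
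$\sigma\neq\tau$. This relation is equivariant. Let $m_0$ be the width given for
it by Proposition~\ref{prop:token}, and put $m=2m_0+k$.

Fix a finite set $D_0$ that contains the values of $w$ and has at least
$2m+2k+1$ elements. A transition or a candidate is \emph{local} if it is
supported by $D_0$. Order the finitely many local transitions of each $T_i$
linearly, and order the local candidates lexicographically. A set of local
candidates is \emph{light} if there is a $C$ with $|C_i|\le m_0$ for which none
of them is $C$-connected.

\begin{claim}
For every local candidate $\theta$, one of the sets $\{\theta':\theta'\le\theta\}$
and $\{\theta':\theta'>\theta\}$ is light.
\end{claim}

To prove the claim, let $E_i=E_i'$ consist of the pairs
$((q,\sigma),(q',\sigma'))$ where $(q,q')\in T_i$ is local and $\sigma'$ is as
follows. If $\sigma$ is $<$ or $>$, then $\sigma'=\sigma$. Otherwise $\sigma'$
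is the result of comparing $(q,q')$ with the $i$-th transition of $\theta$. Put
\[
\Pin=\Qin=I\times\{=\},\qquad \Pout=F\times\{<,=\},\qquad \Qout=F\times\{>\}.
\]
This is a chain. The empty word gives (C1), and unambiguity gives (C3). For
(C2), extend the two runs by the letter $w_i$. If the signs differ after this
step, then either they differed before, or two different transitions were taken.
In both cases the extended runs are distinct.

By Proposition~\ref{prop:token}, one half has a refutation $Z_0,\ldots,Z_n$ of
width $m_0$. Let $C_i$ be the least support of $Z_i$. Along a $C$-connected
local candidate, annotated with its signs, the target of the $i$-th transition
lies in $Z_i$, and so does the source of the next one. Hence the candidate does
not end in the output set of that half. This proves the claim.

\smallskip
If the set of all local candidates is light, take the corresponding $C$.
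Otherwise let $\theta$ be least such that $\{\theta':\theta'\le\theta\}$ is not
light. The candidates below $\theta$ form a light set by minimality, and those
above $\theta$ form a light set by the claim. Let $C$ be the componentwise union
of the two corresponding sequences. Add to $C_i$ the least support of the target
of the $i$-th transition of $\theta$, and to $C_0$ that of its first source.

Now no local candidate other than $\theta$ is $C$-connected. If $\theta$ is
$C$-connected, then its transitions match. It is then an accepting run whose
$i$-th state is supported by $C_i$.

In both cases we may assume $C_i\subseteq D_0$. Indeed, if a renaming maps one
state supported by $D_0$ to another and fixes $C_i\cap D_0$, then so does a
permutation of $D_0$, and the latter fixes all of $C_i$.

Finally, consider any $C$-connected candidate. Make its $i$-th transition local
by a renaming that fixes $C_{i-1}\cup C_i$ and the value of $w_i$. The set $D_0$
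is large enough for this. The result is a local $C$-connected candidate, so it
is the run $\theta$. The $i$-th transition of that run is supported by
$C_{i-1}\cup C_i$. Hence the renamings changed nothing, and the original
candidate is $\theta$.
\end{proof}

If $q_0\ldots q_n$ is the accepting run on $w$, define
\begin{equation}\label{eq:targets}
G_n=F,\qquad G_j=T_{j+1}^{-1}(\{q_{j+1}\})\quad(0\le j<n).
\end{equation}

\begin{corollary}\label{cor:invariants}
For every nonempty word $w$ there are sets $Z_0=I,Z_1,\ldots,Z_n$ of states,
each supported by at most $m$ values, with $T_i(Z_{i-1})\subseteq Z_i$ and the
following properties. If $w$ is rejected, then $Z_n\cap F=\emptyset$. If $w$ is
accepted, then $Z_j\cap G_j=\{q_j\}$ for all $j$.
\end{corollary}

\begin{proof}
Take $C$ from Lemma~\ref{lem:isolate}. Let $Z_i$ be the closure of
$T_i(Z_{i-1})$ under the renamings that fix $C_i$ pointwise. On an accepted
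word, clearly $q_j\in Z_j\cap G_j$.

A state of $Z_n\cap F$ is the image, under a renaming that fixes $C_n$, of the
last state of a $C$-connected candidate. That candidate is the accepting run,
and $C_n$ supports $q_n$. So the state is $q_n$.

For $j<n$, a state $z\in Z_j\cap G_j$ gives a $C$-connected candidate that takes
the transition $(z,q_{j+1})$ and then follows the accepting run. So $z=q_j$.
\end{proof}

\subsection{Construction of the machines}

\begin{proof}[Proof of Theorem~\ref{thm:det}(1)]
The rows are the states of $\cA$ and the columns are the states of $\cB$. Let
$p\,R\,q$ if some word leads $\cA$ from an initial state to $p$, and leads $\cB$
from an initial state to $q$. An input $w$ defines a chain whose two halves
consist of the initial states, the relations $T_i$ and the final states of the
two automata. Conditions (C1) and (C2) are immediate, and (C3) holds because the
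languages are disjoint.

By Proposition~\ref{prop:token}, a right exit implies $w\notin L(\cA)$, and a
left exit implies $w\notin L(\cB)$. The machine will run the token procedure and
accept on a left exit.

The head first walks to the last cell, and then follows the token. Cell $i$
plays node $i$, and the first cell also plays node $0$. The head carries a code
of the latest message. Each cell keeps its input letter and codes of the
messages that it has received. There are boundedly many of these, by
Lemma~\ref{lem:crossing}. They determine $X_{i-1}$ and $Y_i$, which is all that
node $i$ needs. After the exit, the head returns to the first cell.

It remains to make the choice of messages deterministic. Let $\bar d$ be the
tuple of values stored in the cell, including those of the message just
received. These values support all the sets considered at the node. By
Corollary~\ref{cor:interpolation}, some admissible message has a code whose
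values are among $\bar d$. Such a code is specified by a label and a tuple of
indices into $\bar d$. The machine takes the first admissible one, in a fixed
order on these finitely many specifications. Since $\win$ is invariant under
renamings, this choice is equivariant.

The construction is effective. The relation $R$ is computed by reachability in
the product automaton \cite{BKL14}. By Proposition~\ref{prop:finite}(1),
deciding $X\win Y$ for sets with given finite supports requires checking only
finitely many trees up to renaming.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}(2)]
The columns are now the states of $\cA$. The rows are the sets of states
supported by at most $m$ values, where $m$ comes from Lemma~\ref{lem:isolate}.
Let $Z\,R\,q$ if $q\in Z$. An input $w$ defines a chain with column half
$(I,T_1,\ldots,T_n,F)$ and with row half
\[
\Pin=\{Z:I\subseteq Z\},\qquad
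E_i=\{(Z,Z'):T_i(Z)\subseteq Z'\},\qquad
\Pout=\{Z:Z\cap F=\emptyset\}.
\]
Fix sets $Z_0,\ldots,Z_n$ as in Corollary~\ref{cor:invariants}. They are used
only in the analysis.

The computation has stages $j=n,n-1,\ldots,1$. Stage $j$ runs the token
procedure on the nodes $0,\ldots,j$, starting at $j$, with $Y_j$ set to the set
$G_j$ of \eqref{eq:targets}. The variables $X_i$ and $Y_i$ for $i<j$ are
\emph{not reset} between stages. Stage $n$ needs only $G_n=F$, and we show below
that each stage computes $q_j$, and hence the next set $G_{j-1}$.

The proof of Lemma~\ref{lem:crossing} concerns only the messages between two
adjacent nodes. It therefore bounds the moves between $i$ and $i+1$ in all the
stages $j>i$ together. There is one further move, at the start of stage $i$,
after which the token never returns to $i+1$.

At all times $Z_i\in X_i$ for $i<n$, and so $Z_i\in\hat X$ whenever the token is
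at node $i$. This is because each message $X'$ contains $\hat X$.

If $w$ is rejected, then $Z_n$ is related to no column of $F$. By (P2), stage
$n$ cannot end with a right exit. It ends with a left exit, and the machine
rejects.

Suppose that $w$ is accepted, and that $q_n,\ldots,q_{j+1}$ have been computed.
Throughout stage $j$ we have $q_i\in Y_i$ for all $i\le j$. Indeed, this holds
at the start of the stage, and each message $Y'$ contains $T_i^{-1}(Y_i)$. In
particular $q_0\in Y_0\cap I$, which excludes a left exit by (P2). So the stage
ends with $\hat X\win G_j$ at node $j$.

The row $Z_j$ carries the root of every witness for $\hat X\win G_j$, and
$Z_j\cap G_j=\{q_j\}$. Thus the leaves labelled $q_j$ carry the root of every
such witness. By (P4), no other state has this property. So $q_j$ is determined,
equivariantly, by the contents of cell $j$.

The machine writes a code of $q_j$ and, if $j>1$, carries this code and the
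letter $w_j$ to cell $j-1$. They determine $G_{j-1}$. Messages and codes are
chosen as in the first part.
\end{proof}

\subsection{From machines to schemes}

\begin{proposition}\label{prop:schemes}
The language of a bounded-crossing machine is effectively definable in
recursively guarded \MSO.
\end{proposition}

\begin{proof}
Let each cell be visited at most $V$ times. Every value held by the machine is a
copy of an input value. So a state or a tape symbol can be described by flags
for its label, and by guards that point to occurrences of its values. For each
$v\le V$, we introduce such symbols to describe the $v$-th visit to position
$x$: the state on entry, the state and tape symbol produced, and the action
taken.

The last three are obtained from the state on entry and the previous tape
symbol. The latter is the input letter if $v=1$, and is produced by visit $v-1$
otherwise. The transition function inspects labels, compares values and copies
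some of them. It is therefore expressible with conditionals and tests
$t\sim t'$.

The state on entry is found as follows.
\begin{itemize}
\item For $v=1$, it is the initial state if $x$ is the first position.
Otherwise it is the state of the first move to the right from $x-1$.
\item If visit $v-1$ ended with the $r$-th move to the right from $x$, it is the
state of the $r$-th move to the left from $x+1$.
\item If visit $v-1$ ended with the $r$-th move to the left from $x$, it is the
state of the $(r+1)$-th move to the right from $x-1$.
\end{itemize}
The required move is located by nested conditionals, which inspect the actions
of visits $1,2,\ldots$ at the neighbouring position and stop at the right one.

For a visit that takes place, these equations consult only earlier visits and
the state on entry of the visit itself. By induction on time, the least solution
describes every such visit correctly.

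A last flag scans the visits to the first position until it finds the halting
one, and tells whether that visit accepts. The required sentence tests this
flag, and treats the empty word separately.
\end{proof}

We can now put the translations together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:toautomata}, applied to a sentence and to its negation, shows
that (1) implies (2) and (4). By Theorem~\ref{thm:det}, each of (2) and (4)
implies (3). By Lemma~\ref{lem:hennie} and Proposition~\ref{prop:schemes}, (3)
implies (1).
\end{proof}

Since the machine computes the run, the characterization extends to queries.

\begin{corollary}
A query is definable by a formula $\varphi(x)$ of recursively guarded \MSO{} if
and only if its graph is recognized by an unambiguous FMA.
\end{corollary}

\begin{proof}
One direction is Theorem~\ref{thm:toautomata}. For the other, let an automaton
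over $\Sigma$ guess the marks, simulate the given automaton, and record the
latest mark in its state. It has exactly one accepting run on every word. Apply
Theorem~\ref{thm:det}(2), and then the construction of
Proposition~\ref{prop:schemes}. An additional flag scans the visits to $x$ until
the state of the run is written there, and returns its mark.
\end{proof}

\begin{corollary}
Any two disjoint FMA languages are separated by a sentence of recursively
guarded \MSO, and hence by an unambiguous FMA. Unambiguous FMA are effectively
closed under all Boolean operations.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:det}(1), Proposition~\ref{prop:schemes} and
Theorem~\ref{thm:main}.
\end{proof}

\section{Recursive guards on data trees}\label{sec:trees}

The logic makes sense on ranked data trees. The steps $x\pm1$ are replaced by
steps to the parent and to the $j$-th child, and the order is replaced by the
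child relations. Tree FMA have an orbit-finite set of states and equivariant
transitions, which relate the state and label of a node to the states of its
children. The proof of Theorem~\ref{thm:toautomata} still applies. Its converse
fails, and not for lack of complements.

\begin{theorem}\label{thm:trees}
There is a language of data trees that is not definable in recursively guarded
\MSO, although both it and its complement are recognized by unambiguous tree
FMA.
\end{theorem}

\begin{proof}
Nodes have rank $0$, $1$ or $3$. We define $L$ by induction. A leaf is not in
$L$. A tree with a unary root is in $L$ if the root and its child carry the same
value.

Suppose that the root is ternary, with value $d$. Let the bit $x_j$ tell whether
$d$ occurs in the $j$-th subtree, and let $r_j$ tell whether that subtree is in
$L$. Indices are taken modulo $3$. If $x_1=x_2=x_3$, then the tree is not in
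$L$. Otherwise there is exactly one $j$ with $(x_{j+1},x_{j+2})=(1,0)$, and the
tree is in $L$ if and only if $r_j=1$.

\smallskip\noindent\emph{The automata.}
Each state makes one assertion about the current subtree: it is or is not in
$L$; it does or does not contain $d$; its root does or does not carry $d$; or
nothing at all. Occurrence of $d$ is verified at its first occurrence in
preorder. Membership at a ternary node splits into five exclusive cases, namely
$000$, $111$ and the three choices of $j$. Each case requires one assertion
about each child. Thus every true assertion has exactly one run, and a false one
has none.

\smallskip\noindent\emph{A family of trees.}
Take a complete ternary tree with $h$ levels of ternary nodes, which carry
distinct values. Replace each leaf by a path of $h+2$ nodes, called a
\emph{tail}. The first two nodes of a tail carry values that occur nowhere else,
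and one Boolean variable tells whether these two values are equal. The other $h$
nodes are assigned bijectively to the ternary ancestors of the tail. Each has a
variable that tells whether it carries the value of its ancestor or a value
occurring nowhere else. So every tail has $h+1$ variables.

\begin{claim}
An adversary can answer questions about the variables so that membership in $L$
stays undetermined as long as every tail has a variable that has not been asked.
\end{claim}

The case $h=0$ is clear. For $h>0$, the six bits $x_j$ and $r_j$ at the root
depend on disjoint sets of variables, and $x_j$ is the disjunction of its
variables. The adversary answers $0$ for the variables of each $x_j$, and uses
the inductive strategy for each $r_j$. A question \emph{finishes} $x_j$ if it
asks its last variable. It finishes $r_j$ if it asks the last variable of $r_j$
in some tail.

Just before the first finishing question, all six bits are undetermined. The
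adversary now commits to values for all variables of five of the bits, and keeps
his strategy for the sixth.
\begin{itemize}
\item If the question finishes $x_j$, he leaves $r_j$ open and makes
$(x_{j+1},x_{j+2})=(1,0)$. Membership then equals $r_j$.
\item If it finishes $r_j$, he leaves $x_j$ open and makes
$(x_{j+1},x_{j+2})=(0,1)$ and $(r_{j+1},r_{j+2})=(0,1)$. Membership then equals
$x_j$.
\end{itemize}
So membership stays undetermined until both $x_j$ and $r_j$ are finished. At
that point, all variables of some tail have been asked. This proves the claim.

\smallskip\noindent\emph{Evaluating a sentence.}
Suppose that a sentence defines $L$, and that its schemes have $b$ subterms in
total. Evaluate the schemes from the innermost outwards, asking variables only
when a data test needs them. Say that a ternary node $v$ and the tail nodes
assigned to it are \emph{associated} with $v$. A test between distinct nodes is
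false unless they are the first two nodes of a tail, or are associated with the
same $v$. In these cases we ask the relevant variables.

Suppose that the variable of $v$ in a tail is asked. Then one of the two
compared nodes lies in this tail and the other lies outside it. Wherever the
test is made, one of these two nodes has been copied across the edge above the
tail. It is therefore the value of a term at an endpoint of that edge. There are
at most $2b$ such values, and each is associated with at most one $v$.

The evaluation thus determines membership after asking at most $2b+1$ variables
in each tail. For $h>2b$, this contradicts the claim.
\end{proof}

\section{Conclusion and future work}\label{sec:conclusion}

On data words, unambiguous FMA have a logical characterization that extends the
guarded logics of \cite{CLP15} by recursion. They also have a deterministic
characterization, by one-tape linear time. Both come from the relation $\win$,
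whose truth and failure have bounded witnesses. By Theorem~\ref{thm:trees}, the
logical characterization does not extend to trees.

Our constants are computable, but the depth of voting trees is bounded through
K\"onig's lemma, and we have no useful estimate for it.
\begin{quote}\em
Can an unambiguous FMA be translated into the logic, or determinized, at
elementary cost?
\end{quote}

A bounded-crossing machine communicates boundedly much across all boundaries of
a single computation. The conjecture of \cite{YBLS26} asks whether it is enough
to have a bounded protocol for each boundary separately. Languages with such
protocols are closed under complement. By Theorem~\ref{thm:main}, proving that
they are unambiguous therefore reduces to the following question.
\begin{quote}\em
Is every data language with a bounded two-party protocol recognized by a
nondeterministic FMA?
\end{quote}

Finally, Theorem~\ref{thm:trees} leaves two questions about trees.
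\begin{quote}\em
Are unambiguous tree FMA closed under complement? Is there a logic that captures
them?
\end{quote}

\end{document}
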